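\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Average 2-Selmer Dimensions over Multiquadratic Fields via Kummer Images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11G05; Secondary 11G07, 11N45}

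\begin{document}
\begin{abstract}
Paterson gave upper and lower bounds for the average dimension of the $2$-Selmer group over a fixed multiquadratic field $K$, as $E$ runs through the elliptic curves over $\QQ$ ordered by height. We give a short proof of these bounds. The local norm indices are read off from the Kummer images of the four quadratic twists of a $p$-adic curve, without Tate's algorithm or Tamagawa numbers. The error term comes from one congruence condition on binary quartic forms at each ramified prime, and improves from $(23/24)^{\omega(\Delta_K)}$ to $(5/6)^{\omega(\Delta_K)}$. We also correct three local constants in the original statement.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the size of $\Sel_2(E/K)$ when $K$ is a fixed multiquadratic field and $E$ is a varying elliptic curve over $\QQ$. Let $\cE(X)$ be the set of such curves of height at most $X$ (see \S\ref{subsec:notation}), and put
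\[A(K;X):=\frac{1}{\#\cE(X)}\sum_{E\in\cE(X)}\dim\Sel_2(E/K).\]
The upper and lower limits of $A(K;X)$ as $X\to\infty$ are denoted $A^+(K)$ and $A^-(K)$.

Over $\QQ$, Bhargava--Shankar \cite{BS} proved that the $2$-Selmer group has average order $3$. From this Paterson \cite{P1} deduced that $A^+(K)$ is finite for Galois $2$-extensions. In \cite{P3} he obtained two-sided bounds for multiquadratic fields, which nearly meet for many quadratic fields. His proof combines a tabulation of Tamagawa ratios over all Kodaira types, a general version of the Ekedahl sieve, and the main counting theorem of the companion paper \cite{P2}. We give a proof which needs none of the three. Apart from textbook material, its only input is \cite{BS}.

\subsection{Main Results}
The bounds involve the following local constants.

\begin{definition}\label{def:G}
Let $K$ be a multiquadratic field. If a place $v$ splits completely in $K$, put $\cG_v(K)=0$. Otherwise put $\cG_2(K)=3$, $\cG_3(K)=2$, $\cG_\infty(K)=\frac15$, and for $p\geq5$, according to the completion of $K$ above $p$,
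\[\cG_p(K)=\begin{cases}
\frac{p(p-1)(3p^7+3p^6+3p^5+p^4+2p^3+p^2+3p+3)}{3(p+1)(p^{10}-1)}&\text{(unramified quadratic),}\\[4pt]
\frac{p(p-1)(5p^4+4p^3+2p^2+3p+3)}{6(p+1)(p^5-1)}&\text{(ramified quadratic),}\\[4pt]
\frac{p(p-1)(5p^4+7p^3+5p^2+6p+6)}{6(p+1)(p^5-1)}&\text{(biquadratic).}
\end{cases}\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a multiquadratic field of degree $n$, in which exactly $r$ primes $p\geq5$ ramify. Then
\[\sum_{v\nmid6}\cG_v(K)\leq A^-(K)\leq A^+(K)\leq(n-1)\sum_v\cG_v(K)+2n\left(\frac56\right)^r.\]
\end{theorem}

This is \cite[Theorem 1.2]{P3}, with its constants corrected and a sharper error term. The error term there is $O((23/24)^{\omega(\Delta_K)})$, with implied constant proportional to $n$ (see \cite[\S2.1]{P3}). Ours is at most $3n(5/6)^{\omega(\Delta_K)}$.

\begin{remark}\label{rem:constants}
For $v\nmid6$ the constant $\cG_v(K)$ stands, both in \cite{P3} and here, for the mean of the local norm index at $v$. Three values printed in \cite[Definition 1.1]{P3} differ from that mean.
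\begin{itemize}
\item The ramified quadratic value is too large by $\frac{p^4(p-1)}{2(p+1)(p^5-1)}$. The integral computed in \cite[\S5.2]{P3} agrees with our value.
\item The biquadratic value is too small by $\frac{p^3(p-1)}{4(p+1)(p^5-1)}$. Here \cite[\S5.2]{P3} gives a third value, because it assigns index $4$ to types $III$ and $III^*$, for which $E(\QQ_p)/2E(\QQ_p)$ only has order $2$.
\item The archimedean value is printed as $\frac1{10}$ in place of $\frac15$.
\end{itemize}
With the printed values the theorem is false. Indeed, let $K$ be quadratic with $2$ and $3$ split. Theorem \ref{thm:main} places $A^\pm(K)$ within $4(5/6)^r$ of $\sum_v\cG_v(K)$. So the printed lower bound fails when $K$ is real, $5\mid\Delta_K$ and $r$ is large. The printed upper bound fails when $K$ is imaginary and its ramified primes are sufficiently many and sufficiently large. Our constants at $2$ and $3$ are slightly smaller than those of \cite{P3}, which only strengthens the result.
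\end{remark}

\subsection{The Genus Theory Invariant}
As in \cite{P3}, the Selmer dimension is controlled by two auxiliary quantities.

\begin{definition}
For each place $v$ of $\QQ$, choose a place $w\mid v$ of $K$. Let $C_v\subseteq H^1(\QQ_v,E[2])$ be the image of $N_{K_w/\QQ_v}E(K_w)$ under the Kummer map, and let
\[g_v(E):=\dim E(\QQ_v)/\bigl(N_{K_w/\QQ_v}E(K_w)+2E(\QQ_v)\bigr).\]
The \emph{genus theory invariant} is $g(E):=\sum_vg_v(E)$. The \emph{corestriction Selmer group} $\Sel_C(E)\subseteq\Sel_2(E/\QQ)$ consists of the classes lying in $C_v$ at every $v$.
\end{definition}

Theorem \ref{thm:main} follows from an estimate for each. The first is the result of \cite[\S1.2]{P3}, again with the corrected constants.

\begin{theorem}\label{thm:genus}
As $X\to\infty$, the average of $g(E)$ over $\cE(X)$ has lower limit at least $\sum_{v\nmid6}\cG_v(K)$ and upper limit at most $\sum_v\cG_v(K)$.
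\end{theorem}

\begin{theorem}\label{thm:cores}
With $r$ as in Theorem \ref{thm:main},
\[\limsup_{X\to\infty}\frac1{\#\cE(X)}\sum_{\substack{E\in\cE(X)\\E(\QQ)[2]=0}}\dim\Sel_C(E)\leq2\left(\frac56\right)^r.\]
\end{theorem}

\subsection{Earlier Work and the Method}
The reduction to $g(E)$ and $\Sel_C(E)$ is that of \cite{P1,P3}, which builds on Kramer \cite{Kr} and Morgan--Paterson \cite{MP}. The idea behind our tail estimate is also in \cite{P3}. We include short proofs of both.

Kramer described quadratic norm groups as intersections of Kummer images, and computed their indices for good and multiplicative reduction; see also Mazur \cite{Ma} and Mazur--Rubin \cite{MR}. The description was extended to multiquadratic extensions in \cite{P2}. Our simplification is to treat the four twists of a $p$-adic curve together. Three cases then remain. They also show that for $p\geq5$ every norm from the biquadratic extension is divisible by $2$, so that extension needs no separate calculation.

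Imposing local conditions on Selmer elements inside the Bhargava--Shankar count is an idea found in Bhargava--Skinner \cite{BSk}, and \cite{P2} uses it to find the exact average order of $\Sel_C(E)$. For Theorem \ref{thm:cores} it is enough to discard the quartics which are irreducible modulo a ramified prime.

\subsection{Outline}
Section \ref{sec:reduction} deduces Theorem \ref{thm:main} from Theorems \ref{thm:genus} and \ref{thm:cores}. Section \ref{sec:local} finds the local norm indices. Sections \ref{sec:genus} and \ref{sec:cores} then prove Theorems \ref{thm:genus} and \ref{thm:cores} respectively.

\subsection{Notation and Conventions}\label{subsec:notation}
Dimensions are over $\FF_2$. A multiquadratic field is a finite nontrivial compositum of quadratic fields; $\Delta_K$ is its discriminant, and $\omega$ counts distinct prime factors. The condition $v\nmid6$ allows $v=\infty$.

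To a pair $(A,B)$ we attach $f(x)=x^3+Ax+B$, its discriminant $\Delta=-4A^3-27B^2$, and, if $\Delta\neq0$, the curve $E:y^2=f(x)$. A pair is \emph{minimal at $p$} if it lies in $\ZZ_p^2\setminus(p^4\ZZ_p\times p^6\ZZ_p)$. We let $\cE(X)$ consist of the integer pairs, minimal at every prime, with $\Delta\neq0$ and $\max\{4|A|^3,27B^2\}\leq X$, and we identify pairs with curves. Haar measure on $\ZZ_p^k$ has total mass $1$.

\section{Reduction to the Genus Theory Invariant}\label{sec:reduction}

\subsection{Kummer Images}
Let $E$ be an elliptic curve over a local field $F$ of characteristic $0$, and let $W(E/F)\cong E(F)/2E(F)$ be the Kummer image in $H^1(F,E[2])$. We use the following standard facts.
\begin{itemize}
\item The Weil pairing induces a perfect pairing on $H^1(F,E[2])$, under which $W(E/F)^\perp=W(E/F)$. Restriction is adjoint to corestriction. See \cite[I.2--3]{Mi}.
\item In odd residue characteristic, $E(F)$ is the product of a finite $2$-group and a uniquely $2$-divisible group, so $\dim W(E/F)=\dim E(F)[2]$. If moreover $E$ has good reduction, then $W(E/F)$ is the group of unramified classes.
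\item For $F=\QQ_2$ we have $\dim W(E/F)=\dim E(F)[2]+1$.
\end{itemize}

For $t\in F^\times/F^{\times2}$ let $E^t$ be the twist given by $(t^2A,t^3B)$. Its isomorphism with $E$ over $F(\sqrt t)$ identifies $E^t[2]$ with $E[2]$ over $F$. Thus the spaces $W_t:=W(E^t/F)$ all lie in $H^1(F,E[2])$, and each is its own orthogonal complement. For a finite extension $L/F$, the Kummer image of $N_{L/F}E(L)$ is $C(L):=\cor W(E/L)$.

\begin{lemma}[{\cite[Proposition 7]{Kr}, \cite[\S2.2]{P2}}]\label{lem:kramer}
If $t$ is a square in $L$, then $C(L)\subseteq W_t$. If $L=F(\sqrt d)$ is quadratic, then $C(L)=W_1\cap W_d$.
\end{lemma}
\begin{proof}
If $t$ is a square in $L$, then $C(L)=\cor W(E^t/L)\subseteq W_t$. It remains to show $W_1\cap W_d\subseteq C(L)$ in the quadratic case. Let $\chi$ be the character of $L/F$. Suppose that $P\in E(F)$ and $Q\in E^d(F)\subseteq E(L)$ have the same Kummer class. We may choose halves $P',Q'\in E(\bar F)$ such that
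\[\sigma P'-P'=\chi(\sigma)\sigma Q'-Q'\in E[2]\qquad\text{for all }\sigma\in\Gal(\bar F/F).\]
Then $\sigma(P'+Q')=P'+\chi(\sigma)Q'$. So $P'+Q'$ lies in $E(L)$ and has norm $2P'=P$.
\end{proof}

In particular, if $v\nmid2\Delta\Delta_K\infty$, then $C_v$ is the group of unramified classes and $g_v=0$. At all places $g_v\leq3$, and $g_v\leq2$ if $v\neq2$.

\subsection{The Selmer Inequalities}
\begin{proposition}\label{prop:global}
If $E(\QQ)[2]=0$, then
\[g(E)\leq\dim\Sel_2(E/K)\leq(n-1)g(E)+n\dim\Sel_C(E).\]
\end{proposition}
\begin{proof}
Put $G=\Gal(K/\QQ)$, $M=\Sel_2(E/K)$ and $c=\dim\Sel_C(E)$. The cubic $f$ stays irreducible over $K$, so $E(K)[2]=0$ and restriction identifies $H^1(\QQ,E[2])$ with $H^1(K,E[2])^G$. By adjointness $\res^{-1}W(E/K_w)=C_v^\perp$. Hence $M^G$ is the Selmer group over $\QQ$ with local conditions $C_v^\perp$.

For local conditions $\Lambda_v$ on the self-dual module $E[2]$, almost all equal to the unramified one, the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
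\[\dim\Sel_\Lambda-\dim\Sel_{\Lambda^\perp}=\sum_v\bigl(\dim\Lambda_v-\dim E(\QQ_v)[2]\bigr).\]
Apply it to $C_v^\perp$ and to the self-dual conditions $W(E/\QQ_v)$, and subtract. Since $\dim C_v^\perp-\dim W(E/\QQ_v)=g_v$, we get $\dim M^G=g(E)+c$. This gives the lower bound.

Let $N=\sum_{\sigma\in G}\sigma=\res\circ\cor$. The localisation at $v$ of a corestriction is the sum of the local corestrictions above $v$. So $\cor M\subseteq\Sel_C(E)$, and $\dim NM\leq c$. Now choose a linear projection $\rho:M\to M^G$ and consider
\[M\to(M^G)^n,\qquad x\mapsto(\rho(\sigma x))_{\sigma\in G}.\]
The kernel is a submodule with no nonzero fixed vector, so it vanishes, $G$ being a $2$-group. The elements killed by $N$ map to tuples with sum zero. Therefore $\dim M\leq(n-1)\dim M^G+\dim NM\leq(n-1)g(E)+nc$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (Assuming Theorems \ref{thm:genus} and \ref{thm:cores})}
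If $E\in\cE(X)$ has a rational point of order $2$, then $f$ has an integer root of size $O(X^{1/6})$. That root and $A$ determine $B$, so there are $O(X^{1/2})$ such curves.

For each of them $g(E)\ll_K\log X$, and also $\dim\Sel_2(E/K)\ll_K\log X$. To see the latter, let $S$ be the set of places of $K$ dividing $2\Delta\infty$. Selmer classes are unramified outside $S$, and $E[2]$ is an extension of $\mu_2$ by $\mu_2$. Kummer theory therefore bounds the dimension by $2(\#S+\dim\mathrm{Cl}_K[2])$.

As $\#\cE(X)\asymp X^{5/6}$ (Lemma \ref{lem:one place}), these curves do not affect the averages. Sum Proposition \ref{prop:global} over the other curves and apply Theorems \ref{thm:genus} and \ref{thm:cores}.\qed

\begin{remark}
In \cite[\S2.1]{P3} the error term is also written as an Euler product, by quoting \cite[Corollary 6.10]{P2} for the average of $\dim\Sel_C(E)$. The same quotation can replace Theorem \ref{thm:cores} here, giving that form of the result with the corrected $\cG_v(K)$.
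\end{remark}

\section{Local Norm Indices}\label{sec:local}
In this section $F=\QQ_p$ with $p\geq5$, and $\ord$ is the valuation on $\bar F$ with $\ord p=1$. Fix a nonsquare unit $u$ and any uniformiser $\pi$, so that $\Gamma:=F^\times/F^{\times2}=\{1,u,\pi,u\pi\}$. Put $h=\dim E(F)[2]$, which is the dimension of every $W_t$. For distinct $s,t\in\Gamma$ put
\[i(s,t):=h-\dim(W_s\cap W_t).\]
By Lemma \ref{lem:kramer}, this is the dimension of $E^s(F)$ modulo norms from $F(\sqrt{st})$.

\begin{lemma}\label{lem:no4}
Let $L=F(\sqrt d)$ be quadratic. Suppose that $h\geq1$, and that no difference of two distinct roots of $f$ is a square in $L(\sqrt\Delta)$. Then $i(1,d)=0$ if $L=F(\sqrt\Delta)$, and $i(1,d)=h$ otherwise.
\end{lemma}
\begin{proof}
Since $h\geq1$, the roots $e_1,e_2,e_3$ of $f$ lie in $L(\sqrt\Delta)$. The point $(e_1,0)$ can be halved over this field only if $e_1-e_2$ and $e_1-e_3$ are squares in it \cite[Theorem 4.2]{Kn}. So $E(L)$ has no point of order $4$. It follows that $E(L)=E(L)[2]+2E(L)$, and $C(L)$ is the Kummer image of $N_{L/F}(E(L)[2])$.

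If $L\neq F(\sqrt\Delta)$, then $E(L)[2]=E(F)[2]$ and this norm group is zero. If $L=F(\sqrt\Delta)$, then $h=1$ and the norm group is $E(F)[2]$, whose generator is not in $2E(F)$.
\end{proof}

Let $U=\ZZ_p^2\setminus(p^2\ZZ_p\times p^3\ZZ_p)$. The pairs minimal at $p$ form the disjoint union of $U$ and its image under the twist $(A,B)\mapsto(\pi^2A,\pi^3B)$. So it suffices to study the twists of curves in $U$.

\begin{proposition}\label{prop:local}
Let $(A,B)\in U$ with $\Delta\neq0$. Then $h=0$ except in the following cases.
\begin{enumerate}
\item[(a)] $p\nmid\Delta$. Here $i(1,u)=0$ and $i(1,\pi)=h$, while $i(\pi,u\pi)$ is $2$ if $h=2$ and $0$ otherwise.
\item[(b)] $p\mid\Delta$ and $p\nmid A$. Here $h$ is $2$ if $\Delta$ is a square and $1$ otherwise, and $i(1,u)$ is $1$ if $\ord\Delta$ is even and $0$ otherwise. Also
\[i(1,u)+i(\pi,u\pi)=i(1,\pi)+i(u,u\pi)=2h-1.\]
\item[(c)] $\ord A=1$ and $\ord B\geq2$. Here $h=1$, and $i(s,t)$ is $0$ if $st\Delta$ is a square and $1$ otherwise. In particular $i(1,u)=i(\pi,u\pi)=1$.
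\end{enumerate}
In all cases $\bigcap_tW_t=0$. The functions $h$, $i(1,u)$, $i(\pi,u\pi)$ and $i(1,\pi)$ are locally constant where $\Delta\neq0$.
\end{proposition}
\begin{proof}
Outside (a)--(c) we have $\ord B\in\{1,2\}$ and $\ord A\geq\ord B$. The roots of $f$ then have valuation $\frac13$ or $\frac23$, so $h=0$.

\smallskip\noindent\textbf{Case (a).} Both $E$ and $E^u$ have good reduction, so $W_1=W_u$. The extension $L=F(\sqrt\pi)$ is totally ramified, so the norm of $P\in E(L)$ reduces to twice the reduction of $P$. Reduction on $E(F)$ is surjective with $2$-divisible kernel. Hence every norm lies in $2E(F)$, and $W_1\cap W_\pi=0$.

For $i(\pi,u\pi)$ we may assume $h\geq1$. The differences of the roots for $E^\pi$ have valuation $1$, so they are not squares in the unramified field $F(\sqrt u)\supseteq F(\sqrt\Delta)$. Apply Lemma \ref{lem:no4} to $E^\pi$ with $d=u$, noting that $\Delta$ is a nonsquare exactly when $h=1$.

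\smallskip\noindent\textbf{Case (b).} The reduction of $f$ has a simple root, which lifts to $F$. This gives the value of $h$. The remaining assertions are unchanged if $E$ is replaced by $E^u$, so we may suppose that the reduction is split multiplicative. Then $E$ is a Tate curve \cite[V.3 and V.5]{Si}: we have $E(L)=L^\times/q^\ZZ$ compatibly with the Galois action, and $q=\Delta$ in $\Gamma$.

Thus $W_1=\Gamma/\langle q\rangle$. For $d\neq1$, the subspace $W_1\cap W_d$ is the image of the group $N_d\subset\Gamma$ of norms from $F(\sqrt d)$. By local class field theory the three groups $N_d$ are the three lines in $\Gamma$, and $N_u=\langle u\rangle$. This gives $i(1,u)$. The displayed identities say that
\begin{equation}\label{eq:pairs}
\dim(W_1\cap W_d)+\dim(W_s\cap W_t)=1\qquad\text{whenever }\Gamma=\{1,d,s,t\}.
\end{equation}
If $q$ is a nonsquare, the four spaces are lines, and $W_d=W_1$ unless $N_d=\langle q\rangle$. So exactly three of the four coincide, which proves \eqref{eq:pairs}. If $q$ is a square, then $W_1\cap W_d=N_d$ is a line, and $W_s+W_t\supseteq N_s+N_t=W_1$. Taking orthogonal complements gives $W_s\cap W_t\subseteq W_1$. Hence $W_s\cap W_t\subseteq N_s\cap N_t=0$, which again proves \eqref{eq:pairs}.

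\smallskip\noindent\textbf{Case (c).} By the Newton polygon, $f$ has one root in $p\ZZ_p$ and two roots of valuation $\frac12$, so $h=1$. As $\ord\Delta=3$, all differences of roots have valuation $\frac12$. For any twist of $E$ they therefore have valuation in $\frac12+\ZZ$. They are not squares in the biquadratic extension of $F$, whose value group is $\frac12\ZZ$. So Lemma \ref{lem:no4} applies to every twist and every $d$.

\smallskip In each case we have found two of the $W_t$ with zero intersection. Finally, the cases are open conditions. Within each, the four functions depend only on the square class of $\Delta$ and on $(A,B)\bmod p$, which in case (b) decides whether the reduction is split.
\end{proof}

If $K_w/\QQ_p$ is biquadratic, then every $t$ is a square in $K_w$. So Lemma \ref{lem:kramer} and Proposition \ref{prop:local} give $C_p=0$ for $E$ and all its twists. For $(A,B)\in U$ we conclude that
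\begin{equation}\label{eq:gp}
\bigl(g_p(E),\,g_p(E^\pi)\bigr)=\begin{cases}
(i(1,u),\,i(\pi,u\pi))&\text{if }K_w=F(\sqrt u),\\
(i(1,\pi),\,i(1,\pi))&\text{if }K_w=F(\sqrt\pi),\\
(h,\,h)&\text{if }K_w/F\text{ is biquadratic.}
\end{cases}
\end{equation}

\section{Average of the Genus Theory Invariant}\label{sec:genus}

\subsection{Local Densities}
\begin{proposition}\label{prop:mean}
For $p\geq5$, the mean of $g_p$ over the pairs minimal at $p$ is $\cG_p(K)$.
\end{proposition}
\begin{proof}
We may assume that $p$ does not split completely. Put $m=(p-1)/p^2$. We measure the three cases of Proposition \ref{prop:local}.

(a) Among monic cubics over $\FF_p$, there are $\binom p3$ with three distinct roots and $p\binom p2$ with an irreducible quadratic factor. By translation, a proportion $1/p$ of each kind has no $x^2$ term. So $h=2$ on a set of measure $m(p-2)/6$, and $h=1$ on a set of measure $mp/2$.

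(b) This case consists of the $p-1$ residue classes $(-3a^2,2a^3)$ with $a\in\FF_p^\times$, so it has measure $m$. On it $\partial\Delta/\partial B$ is a unit, so $\Delta$ is uniformly distributed in $p\ZZ_p$. Hence $\ord\Delta$ is even with probability $\frac1{p+1}$, and $\Delta$ is a square with half that probability. Twisting by $u$ preserves measure and exchanges $i(1,\pi)$ with $i(u,u\pi)$. So $i(1,\pi)$ has the same mean as $h-\frac12$.

(c) This case has measure $m/p^2$. Since $\Delta=-A$ in $\Gamma$, the element $\pi\Delta$ is a square on half of it.

The integrals over the three cases, divided by $m$, are therefore as follows.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|c}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{row sum}\\\hline
i(1,u)&0&\frac1{p+1}&\frac1{p^2}&S_1\\
i(\pi,u\pi)&\frac{p-2}3&1&\frac1{p^2}&S_2\\
i(1,\pi)&\frac{5p-4}6&\frac12+\frac1{2(p+1)}&\frac1{2p^2}&S_3\\
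h&\frac{5p-4}6&1+\frac1{2(p+1)}&\frac1{p^2}&S_4
\end{array}\]
Twisting by $\pi$ scales measure by $p^{-5}$, and the minimal pairs have measure $1-p^{-10}$. By \eqref{eq:gp}, the means in the unramified, ramified and biquadratic cases are
\[\frac{m(S_1+p^{-5}S_2)}{1-p^{-10}},\qquad\frac{mS_3}{1-p^{-5}},\qquad\frac{mS_4}{1-p^{-5}}.\]
These are the three entries of Definition \ref{def:G}.
\end{proof}

\subsection{Average at a Fixed Place}
\begin{lemma}\label{lem:one place}
We have $\#\cE(X)\asymp X^{5/6}$. For each $v\nmid6$, the average of $g_v$ over $\cE(X)$ tends to $\cG_v(K)$.
\end{lemma}
\begin{proof}
Consider the integer pairs in the box $4|A|^3,27B^2\leq X$. Only $O(X^{1/6})$ of them have $\Delta=0$. A nonzero pair can fail to be minimal at $\ell$ only if $\ell^{12}\leq X$, and $O(X^{5/6}\ell^{-10})$ pairs do so. Thus, apart from $O(X^{5/6}/Y+X^{1/6})$ pairs, $\cE(X)$ is cut out of the box by minimality at the primes $\ell\leq Y$.

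Apply the Chinese remainder theorem, and let $X\to\infty$ and then $Y\to\infty$. We find that $\#\cE(X)\asymp X^{5/6}$, and that $\cE(X)$ equidistributes among the pairs minimal at any fixed $p$. We also find that the rescaled pairs $(a,b)=((4/X)^{1/3}A,(27/X)^{1/2}B)$ equidistribute in $[-1,1]^2$.

For $p\geq5$, the function $g_p$ is bounded, and locally constant off the closed null set $\Delta=0$. So its average tends to the mean found in Proposition \ref{prop:mean}.

If $K$ is real then $g_\infty=0$. If $K$ is imaginary, then $N_{\CC/\RR}E(\CC)$ is the identity component of $E(\RR)$, so $g_\infty$ is $1$ when $\Delta>0$ and $0$ otherwise. The condition $\Delta>0$ reads $a^3+b^2<0$. This region has area $\int_0^12t^{3/2}\,dt=\frac45$, which is one fifth of the square.
\end{proof}

\subsection{Proof of Theorem \ref{thm:genus}}
Take $Y>3$ larger than every prime ramified in $K$. If $p>Y$ and $g_p(E)\neq0$, then $p^2\mid\Delta$ by Proposition \ref{prop:local}. For $E\in\cE(X)$ this forces $p\leq\sqrt{2X}$.

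When $p\nmid A$, the congruence $p^2\mid\Delta$ confines $B$ to at most two classes modulo $p^2$. When $p\mid A$, it forces $p\mid B$. So the number of $E\in\cE(X)$ with $p^2\mid\Delta$ is
\[\ll X^{1/3}\Bigl(\frac{X^{1/2}}{p^2}+1\Bigr)+\Bigl(\frac{X^{1/3}}p+1\Bigr)\Bigl(\frac{X^{1/2}}p+1\Bigr)\ll\frac{X^{5/6}}{p^2}+\frac{X^{1/2}}p+X^{1/3}.\]
There are $O(X^{1/2}/\log X)$ primes up to $\sqrt{2X}$, and $g_p\leq2$. Hence
\[\frac1{\#\cE(X)}\sum_{E\in\cE(X)}\sum_{p>Y}g_p(E)\ll\frac1Y+\frac1{\log X}.\]
Apply Lemma \ref{lem:one place} at $\infty$ and at the primes $5\leq p\leq Y$, and then let $Y\to\infty$. The average of $\sum_{v\nmid6}g_v$ tends to $\sum_{v\nmid6}\cG_v(K)$, a series which converges because $\cG_p(K)\ll p^{-2}$ for unramified $p$. Finally, $0\leq g_v\leq\cG_v(K)$ for $v=2,3$.\qed

\section{Average of the Corestriction Selmer Group}\label{sec:cores}

\subsection{Binary Quartic Forms}
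Let $V$ be the space of binary quartic forms, with the action of $\PGL_2$ and the invariants $I,J$ of \cite{BS}. A form $\xi$ is \emph{soluble} over a field if $z^2=\xi(x,y)$ has a solution there with $(x,y)\neq(0,0)$.

A collection $\psi$ of $\PGL_2(\ZZ_p)$-invariant functions $\psi_p:V(\ZZ_p)\to[0,1]$ is \emph{acceptable} if each is locally constant off a closed null set and if, for all large $p$, we have $\psi_p(\xi)=1$ whenever $p^2\nmid\disc\xi$. Let $\mathcal N(\psi;X)$ count the $\PGL_2(\ZZ)$-orbits of irreducible, $\RR$-soluble integral forms with $\max\{|I|^3,J^2/4\}\leq2^{10}3^3X$, the orbit of $\xi$ having weight $\prod_p\psi_p(\xi)$.

\begin{theorem}[Bhargava--Shankar {\cite[Theorems 2.1, 2.21, 3.2, 3.5 and \S\S3.2, 3.6]{BS}}]\label{thm:BS}\leavevmode
\begin{enumerate}
\item[(i)] For $E\in\cE(X)$, the elements of $\Sel_2(E/\QQ)$ correspond bijectively to the $\PGL_2(\QQ)$-classes of everywhere locally soluble integral forms with $(I,J)=(-2^4\cdot3A,-2^6\cdot3^3B)$. These forms have discriminant $2^{12}\Delta$. An element is trivial over $\QQ$, or over $\QQ_p$, exactly when its forms have a linear factor over that field.
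\item[(ii)] There is a constant $\kappa>0$ such that, for every acceptable $\psi$,
\[\mathcal N(\psi;X)=\kappa X^{5/6}\prod_p\int_{V(\ZZ_p)}\psi_p+o(X^{5/6}).\]
\item[(iii)] There is an acceptable $\phi$ with $\mathcal N(\phi;X)\sim2\,\#\cE(X)$ and with the following properties. If $p\geq5$ and $p\nmid\disc\xi$, then $\phi_p(\xi)=1$. If $E(\QQ)[2]=0$, then the $\PGL_2(\ZZ)$-orbits in each class of \textup{(i)} have total weight $1$.
\end{enumerate}
\end{theorem}

In the notation of \cite{BS}, the function $\phi_p$ is $1/m_p$ on the $\QQ_p$-soluble forms attached to minimal pairs, and zero elsewhere.

\subsection{Proof of Theorem \ref{thm:cores}}
Let $R$ be the set of primes $p\geq5$ which ramify in $K$. Let $E\in\cE(X)$ have $E(\QQ)[2]=0$, and let $\xi$ be a form as in (i) representing a nonzero element of $\Sel_C(E)$. It has no linear factor over $\QQ$, and its cubic resolvent is a rescaling of the irreducible cubic $f$. So $\xi$ is irreducible over $\QQ$.

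On the other hand, $\xi$ cannot be irreducible modulo any $p\in R$. If it were, it would be separable modulo $p$, so $p\nmid\Delta$. Proposition \ref{prop:local}(a) and \eqref{eq:gp} would give $g_p=h$, that is, $C_p=0$. By (i), $\xi$ would then have a linear factor over $\QQ_p$, and hence modulo $p$, a contradiction.

Define $\psi$ from $\phi$ by setting $\psi_p=0$, for each $p\in R$, on the forms which are irreducible modulo $p$. This collection is acceptable. By (iii) and the previous two paragraphs,
\[\sum_{\substack{E\in\cE(X)\\E(\QQ)[2]=0}}\bigl(\#\Sel_C(E)-1\bigr)\leq\mathcal N(\psi;X).\]
There are $(p-1)(p^4-p^2)/4$ irreducible binary quartic forms over $\FF_p$. For $p\in R$ the discarded set therefore has measure
\[\tfrac14(1-p^{-1})(1-p^{-2})\geq\tfrac{24}{125}>\tfrac16,\]
and $\phi_p=1$ on it. As $\int\phi_p\leq1$, it follows that $\int\psi_p\leq\int\phi_p-\frac16\leq\frac56\int\phi_p$. Now (ii) and (iii) give
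\[\mathcal N(\psi;X)\leq\bigl(2(5/6)^r+o(1)\bigr)\#\cE(X).\]
Since $\dim\Sel_C(E)\leq\#\Sel_C(E)-1$, the theorem follows.\qed

\end{document}
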